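\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,tikz}
\usepackage[hidelinks]{hyperref}
\usetikzlibrary{shapes.geometric}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Keeping the Queen in check:\\ a short proof that Hive is EXPTIME-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hive is a two-player game in which each player tries to surround the opposing Queen Bee with hexagonal pieces. Carboni and Muscillo proved that its generalization with one Queen per player is EXPTIME-complete, even with all pieces placed and with only Queens, Beetles and Grasshoppers. We give a short, self-contained proof of this theorem, including its extensions to larger inventories and to several Queens. In our positions White must threaten mate on every move and Black must answer every threat. A player who leaves the simulation loses within four moves of the opponent. The reduction starts from alternating Turing machines, and the position is given by explicit coordinates.
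\end{abstract}

\section{Introduction}

A board game becomes a computational problem when its size is allowed to grow: given a position, can White force a win? If play may last exponentially long, the problem is often EXPTIME-complete, as it is for Chess~\cite{FL81} and Checkers~\cite{Rob84}. In proofs of such results, much of the effort goes into the legal moves that are not part of the intended simulation.

Hive, designed by John Yianni, has many such moves. There is no board, so every wall of a construction is made of pieces, and many of these pieces can move. A reduction has to show that moving them never helps.

\paragraph{Related work.}
Andel and Rin~\cite{AR26} proved that Hive is PSPACE-hard when each player may have many Queens. Carboni and Muscillo~\cite{CM26} then proved EXPTIME-completeness with a single Queen per player; theirs is the only earlier proof we know. They draw a planar instance of two-player Constraint Logic in the hive and enforce its constraints through connectivity. A deviation releases a piece that walks across the construction to the offender's Queen, and a long countdown delays every legitimate win so that this piece arrives first. The construction uses Mosquitoes, which a second argument replaces by stacks of Beetles.

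\paragraph{Our contribution.}
We prove the same theorem directly in its strongest, Mosquito-free form. The idea is to leave neither player any spare time. Black can always mate in three moves, so each White move must threaten mate in two. A Black move that does not parry the threat loses at once, and we never need to follow its later effects. Thus almost all of Black's pieces may be left free to move.

The simulation takes place in a solid slab of pieces with isolated holes. Grasshoppers jump from hole to hole, and their paths cross without interacting. We therefore need no Constraint Logic, planar drawing, travelling punisher or countdown. The only external result used is the alternation theorem of Chandra, Kozen and Stockmeyer~\cite{CKS81}.

Several ingredients are borrowed. Freeing a piece by closing a cycle, and burying a Queen under enemy Beetles, come from~\cite{AR26}. From~\cite{CM26} we take the formulation of the problem, the two-coloured stacks, the ramp of pinned Grasshoppers aimed at the last empty neighbour of a Queen, the row of unused pieces, and the argument for the upper bound. Our variables are the symmetric self-closing doors of~\cite{Doors}. Play in which the attacker must always give check is the rule of tsume-shogi, which Yokota et al.\ proved EXPTIME-complete (see~\cite{YSI05}).

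\section{Preliminaries}

\subsection{The target problem: single-Queen \texorpdfstring{$n$}{n}-Hive}

We use the rules of Hive with its official expansions, as formalized in~\cite{CM26}, and recall what the proof needs. Cells are the points of $\mathbb Z^2$. The six neighbours of $(x,y)$ are $(x\pm1,y)$, $(x,y\pm1)$ and $(x\mp1,y\pm1)$. Each cell thus lies on a \emph{horizontal}, a \emph{vertical} and a \emph{diagonal} line, along which $y$, $x$ and $x+y$ respectively are constant.

An occupied cell holds a stack of pieces, whose size is the \emph{height} of the cell. Only the top piece can act, and only Beetles and Mosquitoes can stand on other pieces. White and Black alternate, and a player passes only when no action is legal. When all pieces are placed, every action displaces exactly one piece.

\begin{description}[itemsep=2pt]
\item[One Hive.] The occupied cells must stay connected during a move. A piece that is alone in its cell, and whose removal would disconnect them, is a \emph{cut piece}. It cannot be displaced.
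\item[Queen Bee.] It slides to an empty neighbouring cell, provided that exactly one of the two common neighbours of its old and new cells is occupied.
\item[Grasshopper.] It jumps along a line over one or more consecutive occupied cells and lands in the first empty one.
\item[Beetle.] It steps to a neighbouring cell, empty or not. Let $h$ and $h'$ be the heights of the old and new cells before the step. The step is blocked if both common neighbours of these cells have height at least $\max\{h,h'+1\}$, the \emph{level} of the step.
\item[Other pieces.] Ants, Spiders, Ladybugs, Mosquitoes and Pillbugs occur only as unused inventory. A Pillbug, or a Mosquito copying one, may displace an adjacent unstacked piece of either colour. This is the only way to displace an opposing piece.
\end{description}

A player whose Queen has six occupied neighbours loses; we say that the opponent \emph{mates}. If both Queens are surrounded, or if play never ends, the game is drawn.

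\begin{definition}
An instance of \emph{single-Queen $n$-Hive} consists of $n$ in unary, an inventory of $n$ pieces that is the same for both players and contains one Queen, and a game state. The state gives a connected position containing both Queens, the player to move, and a record of the previous turn, which matters only for the Pillbug. The question is whether White can force a win.

The two \emph{multi-Queen variants} allow any positive number of Queens per player, all of them placed. A player loses when one of their Queens is surrounded in the first variant, and when all of them are surrounded in the second.
\end{definition}

\subsection{The source problem: the door game}

\begin{definition}
The \emph{door game} is played on a directed graph, with Boolean variables whose initial values are given. Each variable $x$ has two nodes $x^0,x^1$, its \emph{doors}. Every other node is a \emph{White node}, a \emph{Black node} with exactly two outgoing arcs, or a \emph{goal} with none.

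A pawn starts on a given White node and moves along arcs. Black chooses the arc at Black nodes, and White chooses it elsewhere. The door $x^a$ is \emph{open} when $x=a$, and entering it sets $x$ to $1-a$. White wins if the pawn reaches a goal. Black wins if the pawn is sent to a closed door, if White has no arc to choose, or if play never ends.
\end{definition}

\begin{theorem}\label{thm:door}
Deciding whether White wins the door game is EXPTIME-hard, even if in-degrees and out-degrees are at most one at doors and at most two elsewhere.
\end{theorem}

\begin{proof}
Every language in EXPTIME is accepted by a one-tape alternating Turing machine in polynomial space~\cite{CKS81}. Acceptance means that the player who chooses at existential states can force an accepting state. After routine changes, the tape is binary and the initial state is existential. A universal state has two successor states and leaves the tape and head alone. Every transition from an existential state complements the scanned bit; a step that keeps the bit is split into two such transitions.

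Given an input, take a variable $x_i$ for each of the polynomially many tape cells, initialized with its content. Take a node $(q,i)$ for each state $q$ and head position $i$. It is a White node, a Black node or a goal according as $q$ is existential, universal or accepting. The pawn starts at the initial state and head position. If $q$ is universal, add an arc from $(q,i)$ to $(q',i)$ for both successors $q'$.

Now consider an existential transition from $q$ to $q'$ that reads $a$ and moves the head by $d\in\{-1,0,1\}$. For each $i$ such that $i$ and $i+d$ are tape positions, add a new variable $y$, initially $0$, and the arcs
\[
 (q,i)\to y^0\to x_i^a\to y^1\to(q',i+d).
\]
Suppose the pawn is at $(q,i)$ and all the new variables are $0$. Entering $y^0$ sets $y=1$. The pawn can then enter $x_i^a$ exactly when cell $i$ holds $a$, and this complements the cell. Among the successors of $x_i^a$ only this $y^1$ is open, and entering it resets $y$. So the pawn performs exactly the transitions of the machine, and White wins if and only if the input is accepted.

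While a node has too many incoming arcs, merge two of them at a new White node. While a White node or a door has too many outgoing arcs, let two of them branch from a new White node. Neither operation changes the winner.
\end{proof}

\subsection{Overview of the proof}

We first lay the door game out on a square grid. This gives the \emph{push game}, in which White's \emph{runner} must step onto a Black \emph{token} at every turn and Black must move that token away (Section~\ref{sec:push}).

In Hive, the runner and the tokens become Grasshoppers in the holes of a slab (Sections~\ref{sec:embedding} and~\ref{sec:position}). The slab is surrounded by an empty \emph{moat}, and a Grasshopper that jumps into the moat lets White mate. Stepping onto a token corresponds to lining up with it, so that the runner threatens to jump over it into the moat. The only defence is the token's move in the push game. If White fails to make such a threat, Black mates first (Section~\ref{sec:correct}).

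\section{The reduction: gadgets and embedding}

\subsection{Row gadgets and the push game}\label{sec:push}

\begin{definition}
The \emph{push game} is played on an $s\times s$ grid. Each point is blank, a \emph{site} or a \emph{barrier}, and all border points are barriers. Each row that contains a site has exactly one token, on one of its sites. The runner starts on a site without a token.

In each round, White moves the runner left, right, up or down to the first non-blank point, which must be a site with a token. Black then moves that token left or right to the nearest site, ignoring barriers. A player who cannot move loses, and Black wins infinite plays.
\end{definition}

\begin{lemma}\label{lem:push}
Deciding whether White wins the push game is EXPTIME-hard.
\end{lemma}

\begin{proof}
Take a door game as in Theorem~\ref{thm:door}. Subdivide every arc with two new White nodes, called \emph{relays}; this does not change the winner. Each variable, and each node other than a door, gets one row:
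\begin{center}
\begin{tabular}{lll}
\toprule
Row of & Non-blank points & Token starts on\\
\midrule
a White node & entry and exit, in either order & the entry\\
a Black node & exit, entry, exit, in this order & the entry\\
a goal & entry & the entry\\
a variable $x$ & $x^0$, barrier, $x^1$, in this order & the open door\\
\bottomrule
\end{tabular}
\end{center}
Entries, exits and doors are sites. We regard each arc as going from an exit or door to an entry or door. The two arcs leaving a Black node use different exits. Every site is then an end of at most two arcs.

Lay out the rows other than the relay rows first, giving each of their non-blank points its own column. Each site $v$ in these rows is joined to at most two relay sites. Put those in the column of $v$, with one relay row above all the non-relay rows and the other below them. No conflict arises, because each relay is joined to just one non-relay site. Put the two ends of each arc between relays in a new column. Finally, pad the grid to a square and surround it with barriers. Two sites are now consecutive in a column exactly when an arc joins them. The runner starts on the exit of the start node.

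Call the runner's stay in one row a \emph{visit}. We show by induction that each visit ends, if at all, with a forward move along an arc, at a moment when all tokens outside the variable rows are on their entries. In particular, during a visit no exit of another row has a token. There are three cases.
\begin{itemize}[itemsep=2pt]
\item \emph{A goal.} Black cannot move the token and loses.
\item \emph{A door.} The runner can enter it exactly when it is open. Black must move the token to the other door, which flips the variable. The barriers prevent horizontal moves, and the incoming arc starts at an exit without a token. So White can only take the outgoing arc.
\item \emph{A White or Black node.} Black moves the token from the entry to an exit, and has a choice exactly at Black nodes. The runner cannot leave the entry vertically: an incoming arc starts either at an exit without a token or, for a relay, at the door that the runner has just closed. So White must follow the token to the chosen exit, and Black must return the token to the entry. White now takes any arc from this exit whose other end has a token, or steps back to the entry and restarts the visit. The first visit begins at this last stage.
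\end{itemize}
Restarting gains White nothing, since Black can choose the same exit again and wins infinite plays. All other choices are those of the door game, so the two games have the same winner.
\end{proof}

\subsection{Geometric embedding}\label{sec:embedding}

Fix a push game. Write $(i,j)$ for the point in column $i$ and row $j$, where $1\le i,j\le s$, and put $N=6s^3+3$. The following cells are the \emph{holes}:
\begin{align*}
 P(i,j)&=(6si,\;6s^2j) &&\text{for every non-blank point }(i,j),\\
 P^{\pm}(i,j)&=(6si\mp3j,\;6s^2j\pm3j) &&\text{for every site }(i,j).
\end{align*}
The hole $P(i,j)$ of a site is \emph{safe}. Every other hole is a \emph{trap}.

\begin{lemma}\label{lem:layout}
The holes are distinct, lie in $[3,N-3]^2$, and are at distance at least $3$ from one another. Moreover, for every site $(i,j)$:
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=2pt]
\item the holes on the horizontal and vertical lines through $P(i,j)$ are the holes $P$ of the non-blank points of row $j$ and column $i$, respectively, in their grid order;
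\item the holes on the diagonal through $P(i,j)$ are $P^-(i,j)$, $P(i,j)$ and $P^+(i,j)$, in this order;
\item the holes on the horizontal line through $P^+(i,j)$ are the holes $P^+$ of the sites of row $j$, in their grid order, and the vertical line through $P^+(i,j)$ contains no other hole.
\end{enumerate}
\end{lemma}

\begin{proof}
Every hole has the form $(x,y)=(6si-3\varepsilon j,\;6s^2j+3\varepsilon j)$ with $\varepsilon\in\{-1,0,1\}$. Sites are not on the border, so $|3\varepsilon j|<3s$. Hence $x$ determines $i$ and $\varepsilon j$, while $y$ determines $j$ and $\varepsilon$. The sum $x+y=6s(i+sj)$ determines $(i,j)$. This gives distinctness and (1)--(3). All coordinates are multiples of $3$ between $3$ and $6s^3$, which gives the remaining claims.
\end{proof}

\subsection{Walls, Queens and unused pieces}\label{sec:position}

A \emph{wall} is a stack consisting of a White Beetle with a Black Beetle on top. We divide the cells of $[-4,N+4]^2$ into three regions:
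\begin{align*}
 \text{the \emph{slab}}\quad S&=[0,N]^2,\\
 \text{the \emph{moat}}\quad M&=\bigl([-1,N+1]^2\setminus S\bigr)\cup\bigl([-3,-1]\times[-1,1]\bigr),\\
 \text{the \emph{frame}}\quad R&=[-4,N+4]^2\setminus(S\cup M).
\end{align*}
A state of the push game is encoded by the following position; see Figure~\ref{fig:corner}.

\begin{description}[itemsep=3pt]
\item[Runner and tokens.] A runner on $(i,j)$ is a White Grasshopper in $P(i,j)$. A token on $(i,j)$ is a Black Grasshopper in $P^+(i,j)$. The other holes are empty.
\item[Black Queen.] It stands alone at $(1,1)$. Its neighbour $F=(1,0)$, the \emph{mate cell}, is empty.
\item[Ramp.] Three White Grasshoppers stand at $(-3,0)$, $(-2,0)$ and $(-1,0)$. The rest of the moat is empty.
\item[White Queen.] It lies under four Black Beetles at the corner $(N+4,-4)$ of the frame. This cell has exactly three empty neighbours.
\item[Walls and guards.] Every other cell of the slab and the frame holds a wall. For each trap $(x,y)$, the wall at $(x+1,y)$ carries one more Black Beetle, the \emph{guard} of the trap.
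\item[Tail.] A horizontal row starts at $(N+5,N+4)$ and extends to the right. Its first and last cells hold walls. Between them stand all unused pieces of the inventory, one per cell.
\end{description}

Let $t$ be the number of pieces listed above, not counting the unused ones; thus $t=O(s^6)$. Any inventory with one Queen, at least $t$ Beetles and at least $t$ Grasshoppers can be used, and no piece is left in reserve. The position is computable in time polynomial in $s$ and the size of the inventory. Initially White is to move and the record of the previous turn is empty.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(0.8cm,0cm)},y={(0.4cm,0.693cm)},
 hex/.style={regular polygon,regular polygon sides=6,shape border rotate=30,
 minimum size=0.9cm,inner sep=0pt,draw=black!60}]
\foreach \a in {0,...,4} \foreach \b in {0,...,3} \node[hex,fill=black!12] at (\a,\b) {};
\foreach \a in {-4,...,4} \foreach \b in {-3,-2} \node[hex,fill=black!35] at (\a,\b) {};
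\foreach \b in {-1,...,3} \node[hex,fill=black!35] at (-4,\b) {};
\foreach \a in {-3,-2} \foreach \b in {2,3} \node[hex,fill=black!35] at (\a,\b) {};
\foreach \a in {-3,-2,-1} {\node[hex,fill=white,thick,draw=black] at (\a,0) {}; \node at (\a,0) {$G$};}
\node[hex,fill=white] at (1,0) {}; \node at (1,0) {$F$};
\node[hex,fill=black] at (1,1) {}; \node[text=white] at (1,1) {$Q$};
\node at (5.4,2) {slab}; \node at (5.4,-1) {moat}; \node at (5.6,-2.5) {frame};
\end{tikzpicture}
\caption{The position near the origin. Grey cells hold walls. The three White Grasshoppers $G$ form the only link between the slab and the frame. Once a second link appears, any of them can jump to $F$ and surround the Black Queen $Q$.}
\label{fig:corner}
\end{figure}

We call a position \emph{regular} if it has the form above, except that the runner may be in any hole not occupied by a token. An \emph{alarm cell} is a cell of the moat that lies on a line through a hole.

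\begin{lemma}\label{lem:assembly}
A regular position is connected and has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt]
\item The walls of the slab form a connected set, and so do the walls of the frame. Every alarm cell is empty and adjacent to both sets.
\item A Grasshopper in a hole can jump in all six directions. It lands in the first empty hole in the chosen direction or, if there is none, in an alarm cell.
\item The unused pieces cannot act, and the runner is the only White piece that can.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:layout}, each hole is surrounded by a cycle of six walls. So the holes do not disconnect the slab, and a Grasshopper in a hole is not a cut piece. Figure~\ref{fig:corner} shows that the walls are also connected near the origin and that the ramp joins the slab to the frame.

A line through a hole has constant $x\ge3$, constant $y\ge3$, or constant $x+y\ge6$. It therefore misses $F$, the Black Queen and the rectangle $[-3,-1]\times[-1,1]$, all of which have $x,y\le1$. At each end it passes from a wall of the slab through a single empty cell of the moat to a wall of the frame. This proves (i) and (ii).

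The ramp Grasshoppers and the unused pieces are cut pieces. An unused piece is adjacent only to cut pieces and walls, so it cannot use the Pillbug ability either. All other White pieces except the runner are covered. This proves (iii).
\end{proof}

\section{Deviations and correctness}\label{sec:correct}

\subsection{The two mating attacks}

\begin{lemma}[White's attack]\label{lem:white}
Starting from a regular position with Black to move, suppose that either Black makes one move, or Black moves, the runner jumps to an alarm cell, and Black moves again. If an alarm cell is then occupied, White has already won or mates on the next move.
\end{lemma}

\begin{proof}
Black's moves fill at most two of the three empty neighbours of the White Queen, so that Queen is not surrounded. By Lemma~\ref{lem:assembly}(iii), any Pillbugs and Mosquitoes are still in the tail when Black's last move begins, and their cells do not touch the frame. Hence Black displaces no White piece in $S\cup M\cup R$. In particular, every wall cell there remains occupied. The Black Queen cannot slide to $F$, since the common neighbours $(0,1)$ and $(2,0)$ are occupied. If Black has filled $F$, White has won. Assume that $F$ is empty.

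Let $K$ consist of the wall cells of the slab and frame, the three ramp cells, and the occupied alarm cell. By Lemma~\ref{lem:assembly}(i), $K$ remains connected when any one ramp cell is deleted. Say that a piece displaced by Black \emph{spoils} a ramp cell $g$ if it stands on $g$, or if it stands outside $K$ and $g$ is its only neighbour in $K$. Each such piece spoils at most one ramp cell, and there are at most two such pieces. So some ramp cell $g$ is unspoiled.

The Grasshopper on $g$ is uncovered. Any occupied neighbour of $g$ outside $K$ holds a piece displaced by Black, and so touches the connected set $K\setminus\{g\}$. Therefore this Grasshopper is not a cut piece. It jumps to the right, over the rest of the ramp and $(0,0)$, and lands in $F$.
\end{proof}

\begin{lemma}[Black's attack]\label{lem:black}
Black, to move in a regular position, can force a win if
\begin{enumerate}[label=\textup{(\alph*)},itemsep=2pt]
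\item the runner is in a trap, or
\item there is an empty hole in each of the six directions from the runner.
\end{enumerate}
\end{lemma}

\begin{proof}
Black can mate in three moves by stepping three Beetles from the White Queen's stack into its three empty neighbours. These steps have level at least $3$, and the neighbouring cells have height at most $2$, so they are not blocked. They uncover no White piece and create no link to the slab or the tail. Hence they preserve properties (ii) and (iii) of Lemma~\ref{lem:assembly}.

In case (a), Black first steps the guard onto the runner. This step has level $3$. The two common neighbours have height $2$, because no cell is adjacent to two holes. White now has no legal action and passes while Black mates.

In case (b), Black starts at once, and White has two turns before the mate. On the first, the runner must jump to a hole. On the second, it must jump to a hole or an alarm cell. Neither jump fills $F$ or disturbs Black's steps.
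\end{proof}

\subsection{Deviations}

A Hive move is \emph{faithful} if it leads from the encoding of a push-game state to the encoding of a state reached by one legal push-game move. Any other move from such an encoding is a \emph{deviation}.

\begin{lemma}\label{lem:deviation}
In the encoding of a push-game state, every legal push-game move is realized by a faithful move. After any deviation, the opponent can force a win.
\end{lemma}

\begin{proof}
Let the runner be on the site $(i,j)$, and write $P,P^+,P^-$ for its three holes.

\emph{White to move.} The site has no token, so $P^+$ and $P^-$ are empty. By Lemma~\ref{lem:assembly}, White's legal moves are the six jumps of the runner. The diagonal jumps land in the traps $P^\pm$. By Lemma~\ref{lem:layout}(1), each of the other four lands in the hole of the first non-blank grid point in its direction.

If that point is a site with a token, the jump is faithful, and all White moves of the push game arise in this way. If it is a barrier, the runner is in a trap. If it is a site without a token, the runner has an empty hole in every direction: the holes of the border barriers horizontally and vertically, and the two traps of that site diagonally. So Lemma~\ref{lem:black} applies after every deviation.

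\emph{Black to move.} Now $P^+$ holds a token. By Lemma~\ref{lem:layout}(3), its jumps to the nearest hole on the left or right, where such a hole exists, realize exactly Black's moves in the push game. By Lemma~\ref{lem:layout}(2) and (3), each of its other jumps lands in an alarm cell, except for the jump over the runner, which lands in $P^-$.

Suppose Black deviates and has not already lost. If an alarm cell is occupied, White mates by Lemma~\ref{lem:white}. Otherwise the token is in $P^-$, or some other piece has moved and the token is still in $P^+$. Black cannot empty a wall cell of the slab. So in one diagonal direction from the runner, every cell up to the moat is occupied.

Black cannot have covered the runner. Its hole is safe, so all six neighbours had height exactly $2$. A step from one of them onto the runner has level $\max\{2,1+1\}=2$ and is blocked by the two common neighbours. Nor is the runner a cut piece, since its six neighbours are still occupied. The runner therefore jumps to an alarm cell. Black's next move cannot displace it, and White wins by Lemma~\ref{lem:white}.
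\end{proof}

\subsection{Correctness and complexity}

\begin{theorem}[Correctness of the reduction]\label{thm:correct}
White wins the push game if and only if White can force a win in the Hive position that encodes it.
\end{theorem}

\begin{proof}[Completeness]
White follows a winning strategy for the push game by faithful moves. After finitely many rounds Black has no faithful move, so Black deviates then or earlier. White wins by Lemma~\ref{lem:deviation}.
\end{proof}

\begin{proof}[Soundness]
The push game is a finite reachability game, so if White has no winning strategy then Black has one. Black follows it by faithful moves. No Queen is surrounded while play stays faithful. If White ever deviates, Black wins by Lemma~\ref{lem:deviation}. In neither case does White win.
\end{proof}

\begin{lemma}\label{lem:membership}
Single-Queen $n$-Hive and both multi-Queen variants are in EXPTIME.
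\end{lemma}

\begin{proof}
Translate each position so that its lexicographically first occupied cell is the origin. By connectivity, all placed pieces are then within distance $2n$ of the origin. A state is determined by the cell and height of each placed piece, the player to move, and the record of the previous turn. So there are $2^{O(n\log n)}$ states. In all three versions, the successors of a state and its outcome, if terminal, are computable in polynomial time.

Mark the terminal states won by White. Then repeatedly mark each nonterminal state in which White is to move and some successor is marked, or Black is to move and all successors are marked. This takes time polynomial in the number of states, and it marks exactly those from which White can force a win.
\end{proof}

\begin{theorem}\label{thm:main}
Single-Queen $n$-Hive is EXPTIME-complete. It remains so when all pieces are placed and the inventory contains only Queens, Beetles and Grasshoppers. More generally, hardness holds with all pieces placed for every inventory variant that has enough Beetles and Grasshoppers for the construction, whatever other non-Queen pieces it contains.
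\end{theorem}

\begin{proof}
Hardness follows from Lemma~\ref{lem:push} and Theorem~\ref{thm:correct}. The construction of Section~\ref{sec:position} works for every inventory with one Queen and at least $t$ Beetles and $t$ Grasshoppers, including the one with nothing else. Membership is Lemma~\ref{lem:membership}.
\end{proof}

\begin{corollary}
Both multi-Queen variants are EXPTIME-complete, with the same restrictions on placement and inventory.
\end{corollary}

\begin{proof}
When each player has one Queen, both variants coincide with the single-Queen game, so Theorem~\ref{thm:main} gives hardness. Lemma~\ref{lem:membership} gives the upper bound.
\end{proof}

\section{Conclusions}

Hive is EXPTIME-complete already in positions where White has a single mobile piece and every move is part of a sequence of mate threats. Since every deviation is refuted within four moves of the opponent, the correctness proof comes down to six Grasshopper jumps for each player and one blocked Beetle step.

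As in~\cite{CM26}, the theorem concerns play from a given position, and we make no claim that our positions arise from an empty table. The construction also relies on stacks, both to keep the walls in place and to shield the runner. It would be interesting to know whether Hive remains EXPTIME-hard with Queens and Grasshoppers alone.

\end{document}
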